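\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{The end state of the de Sitter instability\\ in quadratic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear analysis tells us when a de Sitter solution of quadratic gravity is unstable, but not what replaces it. We answer this question, without symmetry assumptions, for an open set of couplings in every space-time dimension $N\ge5$. For these couplings de Sitter space is stable among FRW metrics and unstable to shear. Nevertheless, all its small perturbations are future geodesically complete, and along each comoving line they approach one of $N-1$ solutions with constant Hubble parameters. An open set of inhomogeneous vacuum data, with de Sitter space on its boundary, tends everywhere to anisotropic inflation. For general couplings we find explicit stability conditions for uniaxial anisotropic inflation. They imply nonlinear stability against inhomogeneous perturbations when the exceptional Hubble parameter is less than twice the others.
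\end{abstract}

\section{Introduction}

Terms quadratic in the curvature make the gravitational equations fourth order, and they add a scalar and a massive spin-2 mode to the spectrum \cite{Stelle,Tekin}. In General Relativity de Sitter space is an attractor \cite{Wald,Fr86}, but either of the new modes can destroy this property. The isotropic mode was studied in \cite{MSS}. Toporensky and Tretyakov \cite{TT} obtained the stability conditions for FRW metrics in any dimension, where a regular and a singular de Sitter branch appear, and for diagonal Bianchi I metrics in $3+1$ dimensions. Barrow and Hervik \cite{BH} found the latter conditions independently. These results are linear, and they leave open the fate of a Universe which departs from de Sitter space.

Natural candidates for the final state are solutions with constant but unequal Hubble parameters. They exist in $3+1$ dimensions, but there they are saddles \cite{BH,BH2}. In the second order Einstein--Gauss--Bonnet theory many of them are stable among diagonal homogeneous metrics \cite{Pav,Iv}. The work closest to ours is the recent note of M\"uller and Toporensky \cite{MT}, who present such a splitting solution of general quadratic gravity in $4+1$ dimensions and show that it is stable for a range of couplings. The existence of a stable homogeneous solution of this kind for $N=5$ is therefore due to them, and our Section 3 overlaps with their analysis in that dimension. All these anisotropic stability results concern homogeneous metrics.

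Here we treat every $N\ge5$, and we drop both homogeneity and linearization. Theorem 1 states that uniaxial inflation is nonlinearly stable under explicit conditions, so that the cosmic no-hair property fails for an open set of vacuum data. Theorem 2, the main result, describes the future of a whole neighbourhood of an \emph{unstable} de Sitter solution. Sections 2--4 deal with Bianchi I metrics, and Sections 5 and 6 remove the symmetry.

We borrow several ideas. The frame formulation follows Friedrich \cite{Fr96}. The combination of a crude high order energy estimate, interpolation and ordinary differential equations is taken from the work of Fournodavlos, Rodnianski and Speck on Kasner singularities \cite{FRS}. The potential which turns out to govern the shear is the Landau--de Gennes potential of liquid crystal theory \cite{dG}.

\section{Bianchi I Universe in $N$ dimensions}

Let $N=n+1$, and let $GB$ be the Gauss--Bonnet scalar. The general action is
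\begin{equation}
S=\int\sqrt{-g}\,\bigl(\kappa R-2\Lambda+aR^2+bR_{\mu\nu}R^{\mu\nu}+c\,GB\bigr)\,d^Nx .
\label{action}
\end{equation}
We assume $b\ne0$ and $E=4na+Nb\neq0$. This $E$ is the combination used in \cite{TT}. We divide the action by $b$, so from now on $b=1$ and $\kappa$ may have either sign. We abbreviate
$$
d=n-1,\qquad q=4a+1,\qquad \alpha=-(Na+1),\qquad \chi=2(n-2)(n-3)c ,
$$
so that $E=nq+1$. The field equations are $\cE_{\mu\nu}=0$, where
\begin{equation}
\begin{split}
\cE_{\mu\nu}={}&\Box R_{\mu\nu}+(2a+\tfrac12)g_{\mu\nu}\Box R-(2a+1)\nabla_\mu\nabla_\nu R
+\kappa G_{\mu\nu}+\Lambda g_{\mu\nu}+c\mathcal H_{\mu\nu}\\
&+2aRR_{\mu\nu}+2R_{\mu\rho\nu\sigma}R^{\rho\sigma}
-\tfrac12(aR^2+R_{\rho\sigma}R^{\rho\sigma})g_{\mu\nu},
\end{split}
\label{field}
\end{equation}
and $\mathcal H^\mu_\nu=-\frac18\delta^{\mu\mu_1\dots\mu_4}_{\nu\nu_1\dots\nu_4}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}R^{\nu_3\nu_4}{}_{\mu_3\mu_4}$. The identity $\nabla^\mu\cE_{\mu\nu}=0$ holds for every metric.

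Throughout, $g=-dt^2+g_t$, with $g_t$ a metric on the torus $\mathbb T^n$. We use an orthonormal frame $e_0=\partial_t$, $e_i$, parallel along the comoving lines. A dot denotes $\partial_t$ of frame components. Put
$$
K_{ij}=g(\nabla_{e_i}e_0,e_j),\qquad \theta=\tr K,\qquad p=\tr K^2,\qquad D=\partial_t+\theta .
$$
The eigenvalues $H_i$ of $K$ are the Hubble parameters, and $I_j$ are their elementary symmetric polynomials. A circle denotes the trace-free part of an $n\times n$ matrix, and $\sigma=K^\circ$ is the shear.

For a Bianchi I metric $K=K(t)$, and we do not assume it to be diagonal. Then $R_{i0j0}=-(\dot K+K^2)_{ij}$ and $R_{ikjl}=K_{ij}K_{kl}-K_{il}K_{kj}$. The spatial part of the Ricci tensor is $\cR=DK$, while $R_{00}=-\dot\theta-p$ and $R=2\dot\theta+\theta^2+p$. Using $\nabla_{e_i}e_0=K_{ij}e_j$ and $\nabla_{e_i}e_j=K_{ij}e_0$ we find
\begin{align*}
(\Box\mathrm{Ric})_{ij}&=(-D\dot\cR+K^2\cR+\cR K^2+2R_{00}K^2)_{ij},
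&\nabla_i\nabla_jR&=-\dot RK_{ij},\\
(\Box\mathrm{Ric})_{00}&=-D\dot R_{00}+2\tr(K^2\cR)+2pR_{00},
&\mathcal H_{00}&=12I_4,\\
\mathcal H_{ij}&=\bigl(4I_4-4D(I_3-I_2K+\theta K^2-K^3)\bigr)_{ij}.
\end{align*}
Substitution in (\ref{field}) gives $\cE_{0i}=0$ and $\cE^\circ=D\Pi+[K,[K,\dot K]]$, where
\begin{equation}
\Pi=\bigl(-D\dot K+\varphi(K)\bigr)^\circ,\qquad
\varphi(z)=(\kappa+2aR+\dot\theta+2p)z+4c(I_2z-\theta z^2+z^3).
\label{Pi}
\end{equation}
The remaining component $\rho=\cE_{00}$ is
\begin{equation}
\begin{split}
\rho&=\tr(K\ddot K)-\tfrac12\tr\dot K^2+q\bigl[\theta\ddot\theta+(\theta^2-p)\dot\theta-\tfrac12\dot\theta^2\bigr]+(2a+1)\theta\dot p+\rho_0,\\
\rho_0&=\kappa I_2+12cI_4-\Lambda+\tfrac12(\theta^2-3p)\bigl[a\theta^2+(a+1)p\bigr].
\end{split}
\label{rho}
\end{equation}

We call $\cE^\circ=0$ and $g^{\mu\nu}\cE_{\mu\nu}=0$ the \emph{reduced equations}. Their leading terms are $-\dddot\sigma$ and $-E\dddot\theta$, so they form a polynomial system
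$$
\dot X=\cF(X),\qquad X=(K,\dot K,\ddot K),
$$
which is equivariant under rotations of the frame. For $\theta>0$ we may use $(K,\dot K,\Pi,\rho)$ as coordinates, because $\Pi$ contains $-\ddot\sigma$ and $\rho$ contains $E\theta\ddot\theta/n$. By the conservation law the system then reads
\begin{equation}
\dot\Pi=-\theta\Pi-[K,[K,\dot K]],\qquad \dot\rho=-\frac Nn\theta\rho .
\label{ode}
\end{equation}
Physical solutions lie on the invariant hypersurface $\rho=0$. Every fixed point with $\theta>0$ has $\Pi=\rho=0$.

For a mode $e^{\lambda t}$ about a fixed point we write $\nu=\lambda(\lambda+\theta)$. At a de Sitter point $K=H\mathbf 1$, $H>0$, equations (\ref{Pi})--(\ref{ode}) give $\lambda=-nH$, $\lambda=-NH$ and
\begin{equation}
\nu=\mu\equiv\kappa+(\chi-2n\alpha)H^2\quad\text{(shear)},\qquad
\nu=-\frac{d\mu+4n\alpha H^2}{E}\quad\text{(FRW)}.
\label{dS}
\end{equation}
A sector is stable when its $\nu$ is negative. The two values of $-\nu$ are the known squared masses of the spin-2 and scalar modes \cite{Tekin}, and (\ref{dS}) contains the conditions of \cite{TT}.

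\section{Anisotropically inflating Universe}

Rotations of a fixed point form an $O(n)$ orbit of fixed points. We call the orbit \emph{normally hyperbolic} if the eigenvalues transverse to it have non-zero real parts, and \emph{normally stable} if these real parts are negative.

Let $n\ge4$, $c\ne0$, and consider an anisotropic fixed point with all $H_i>0$. Since $\Pi=0$, the $H_i$ are roots of one cubic equation $\varphi(z)=\mathrm{const}$, and the three roots of this equation add up to $\theta$. Three distinct $H_i$ would add up to less than $\theta$. So there are exactly two values $x$ and $y$, and the third root is $\theta-x-y$.

A trace-free perturbation inside the eigenspace of $y$ changes none of the scalars in $\varphi$. By (\ref{ode}) it has
\begin{equation}
(\lambda+\theta)\bigl(\nu-\varphi'(y)\bigr)=0,
\label{tensor}
\end{equation}
and the same holds for $x$. If both multiplicities are at least two, the third root exceeds $x$ and $y$. Then $\varphi'(x)$ and $\varphi'(y)$ have opposite signs, and the point is unstable. Only the \emph{uniaxial} points
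$$
K=\mathrm{diag}(x,y,\dots,y),\qquad x\ne y,
$$
can be stable. Their perturbations fall into three sectors.

\emph{Tensor modes} obey (\ref{tensor}). The third root is $(n-2)y$, so $\varphi'(y)=-4c(n-3)y(y-x)$.

\emph{Vector modes} are the entries $K_{1j}$, $j>1$. As $\varphi(x)=\varphi(y)$, we have $\delta\Pi=-D\,\delta\dot K$, and (\ref{ode}) gives $\lambda[(\lambda+\theta)^2-(x-y)^2]=0$. The root $\lambda=0$ is tangent to the orbit, and the other two are negative.

\emph{Scalar modes} preserve the uniaxial form. We use the variables $\theta$ and $w=x-y$. Then $y=(\theta-w)/n$ and $p=\theta^2/n+s$, where $s=dw^2/n$. Also $I_2=(\theta^2-p)/2$ and $12cI_4=d\chi y^3(\theta-3ny/4)$. From (\ref{Pi}),
$$
\Pi_{11}-\Pi_{22}=-D\dot w+(M+q\dot\theta)w,\qquad
M=\kappa+2a\theta^2+2(a+1)p+\chi y^2 .
$$
Thus fixed points are given by $M=\rho_0=0$. These two equations determine $\kappa$ and $\Lambda$ for any chosen $x,y,a,c$. Define
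$$
m_1=\frac{2\chi yw}{n}-4(a+1)s,\qquad
m_2=\frac{4\alpha\theta^2+2d\chi yw}{n^2}-s,\qquad
m_3=\frac{2\chi y-4\alpha\theta}{n}.
$$
Differentiation gives $wM_w=-m_1$ and $M_\theta=m_3$ and, where $M=0$,
$$
\partial_\theta\rho_0+sM_\theta=\theta m_2,\qquad
\partial_w\rho_0+sM_w=\frac dn\theta w(q\theta-m_3).
$$
The linearization of (\ref{rho}) is
$$
\delta\rho=\Bigl(\frac{E\theta}n\nu-qs\lambda\Bigr)\delta\theta+\frac dnw(\nu+q\theta\lambda)\delta w+\delta\rho_0 .
$$
Two of the six scalar eigenvalues are $-\theta$ and $-N\theta/n$, by (\ref{ode}). The other four have $\delta\Pi=\delta\rho=0$, which is equivalent to
\begin{align*}
(\nu+m_1)\,\delta w-w(q\lambda+m_3)\,\delta\theta&=0,\\
(d/n)\,w(q\lambda+q\theta-m_3)\,\delta w+(E\nu/n+m_2)\,\delta\theta&=0 .
\end{align*}
The determinant depends on $\lambda$ only through $\nu$:
\begin{equation}
P(\nu)=(\nu+m_1)\Bigl(\frac{E\nu}n+m_2\Bigr)+s\bigl[q^2\nu+m_3(q\theta-m_3)\bigr]
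\equiv\frac En(\nu^2+A_1\nu+A_0).
\label{P}
\end{equation}
Both roots of $\lambda(\lambda+\theta)=\nu$ lie in the open left half-plane exactly when $(\mathrm{Im}\,\nu)^2<-\theta^2\,\mathrm{Re}\,\nu$. We have proved the following.

\begin{proposition}
Let $N\ge5$ and $c\neq0$. An anisotropic fixed point with all $H_i>0$ is normally stable if and only if it is uniaxial and
\begin{equation}
c(y-x)>0,\qquad A_1>0,\qquad 0<4A_0<A_1(A_1+2\theta^2).
\label{cond}
\end{equation}
\end{proposition}

For example, take $n=4$, $y=1$, $x=0.95$, $a=-0.201$, $c=0.1$. Then $P\approx0.446\,\nu^2+3.07\cdot10^{-3}\nu+3.88\cdot10^{-5}$, and (\ref{cond}) holds. For $n=3$, on the other hand, (\ref{P}) becomes $\frac13(\nu-3s)(E\nu+2\kappa)$. This reproduces the eigenvalues of \cite{BH}, including the unstable one.

\section{Bianchi I Universe near an unstable de Sitter point}

Let $n\ge4$. We choose the unit of time and $\Lambda$ so that $X_0=(\mathbf 1,0,0)$ is a de Sitter point. The remaining couplings are $\chi,\alpha,\mu$. We fix $\chi>0$ and take $\alpha$ and $\mu$ small.

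At $\alpha=\mu=0$ we have $E=d^2/N$ and $q=(n-3)/N$, and both values of $\nu$ in (\ref{dS}) vanish. The kernel of the linearization is $\{\delta\dot K=\delta\ddot K=0\}$, and the other eigenvalues are $-n$ and $-N$. Treating $\alpha,\mu$ as additional variables, we obtain an equivariant $C^3$ centre manifold, on which $\dot K$ and $\ddot K$ are functions of $(K,\alpha,\mu)$. By the reduction principle, the flow near $X_0$ is topologically conjugate to the product of the flow on this manifold and a linear contraction \cite{Vdb,Kuz}.

Write $K=(1+h)\mathbf 1+\sigma$, and count $h,\sigma,\alpha,\mu$ as first order. On the centre manifold $\dot K$ is of second order, so each time derivative raises the order by one. Then (\ref{ode}) forces $\Pi$ and $\rho$ to vanish through second order. Expanding (\ref{Pi}) and (\ref{rho}), we get
\begin{align*}
n\dot\sigma&=(\mu+2\chi h)\sigma-\frac{2\chi}{n-2}(\sigma^2)^\circ+O_3,\\
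n^2E\dot h&=-(nd\mu+4n^2\alpha)h-nd\chi h^2-(\omega-\chi)|\sigma|^2+O_3 .
\end{align*}
Here $|\sigma|^2=\tr\sigma^2$ and $\omega=n^2q/2>0$, and $E,q$ have their values at $\alpha=0$. We now choose
\begin{equation}
\mu=2\chi\varepsilon,\qquad nd\mu+4n^2\alpha=\omega\varepsilon,\qquad\varepsilon>0 .
\label{choice}
\end{equation}
By (\ref{dS}), $X_0$ is then stable among FRW metrics and unstable to shear. Put $h=\varepsilon Z$, $\sigma=\varepsilon\Sigma$ and $\tau=\varepsilon\omega t/(n^2E)$. Up to errors which are $O(\varepsilon)$ in $C^1$ on bounded sets,
\begin{equation}
\begin{split}
\frac{dZ}{d\tau}&=-Z-|\Sigma|^2-\frac\chi\omega\bigl(ndZ^2-|\Sigma|^2\bigr),\\
\frac{d\Sigma}{d\tau}&=\varkappa\Bigl[(1+Z)\Sigma-\frac{(\Sigma^2)^\circ}{n-2}\Bigr],
\qquad\varkappa=\frac{2nE}{\omega}\chi .
\end{split}
\label{slow}
\end{equation}

We study (\ref{slow}) for small $\chi$, on a large fixed ball. The first right-hand side vanishes on a graph $Z=Z_\chi(|\Sigma|^2)=-|\Sigma|^2+O(\chi)$. On this graph the square bracket equals $-\nabla V_\chi(\Sigma)$, where $V_\chi$ depends smoothly on $\chi$ and
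$$
V_0=-\frac12|\Sigma|^2+\frac{\tr\Sigma^3}{3(n-2)}+\frac14|\Sigma|^4 .
$$
For $z=Z-Z_\chi$ we have
$$
\frac{d\Sigma}{d\tau}=\varkappa(z\Sigma-\nabla V_\chi),\qquad
\frac{dz}{d\tau}=-z+O(\chi)\bigl(|z|+|\nabla V_\chi|\bigr).
$$
Hence, for small $\chi$, the function $W=V_\chi+z^2$ satisfies
\begin{equation}
\frac{dW}{d\tau}\le-\frac\varkappa2|\nabla V_\chi|^2-z^2 .
\label{lyap}
\end{equation}

Next we find the critical points of $V_0$. At such a point all eigenvalues of $\Sigma$ solve one quadratic equation, whose roots add up to $(n-2)(1-|\Sigma|^2)$. So either $\Sigma=0$, or $\Sigma$ has the eigenvalue $-(n-j)Y$ with multiplicity $j$ and the eigenvalue $jY$ with multiplicity $n-j$. Here $1\le j\le n-1$, and $Y$ is the unique positive root of
$$
1+\frac{n-2j}{n-2}\,Y-nj(n-j)Y^2=0 .
$$
At these points $V_0<0$, and its second derivative in the radial direction is positive. On trace-free perturbations inside the two eigenspaces the Hessian equals $-nY/(n-2)$ for the smaller eigenvalue and $+nY/(n-2)$ for the larger. At $\Sigma=0$ it equals $-1$.

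Thus $V_0$ is a Morse function on the trace-free \emph{diagonal} matrices, and its only minima have $j=1$. The same is true of $V_\chi$ and $W$ for small $\chi$. We fix such a $\chi$. The set $\{W\le1\}$ is compact and contains all the critical points, and the flow enters it transversally.

It remains to restore the $O(\varepsilon)$ terms. An equivariant vector field is diagonal at diagonal $\Sigma$, so every trajectory on the centre manifold is a rotation of a diagonal one. On diagonal matrices, (\ref{lyap}) bounds $dW/d\tau$ by a negative multiple of the squared distance to the finitely many zeros of (\ref{slow}). Therefore each zero is hyperbolic, and its number of unstable directions is the Morse index of $W$.

For small $\varepsilon$ the full field has exactly one zero near each of these, with the same symmetry. Compose $W$ with a permutation-equivariant diffeomorphism, $C^2$ close to the identity, which carries the new zeros to the old ones. By $C^1$ closeness of the fields, the quadratic bound on the derivative persists. The resulting function extends to a continuous $O(n)$-invariant strict Lyapunov function.

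Off-diagonal perturbations inside an eigenspace are rotations of diagonal ones. Those between the two eigenspaces are tangent to the orbit. Perturbations transverse to the centre manifold are contracted. Let $\cA$ be the largest invariant subset of $\{W\le1\}$. We arrive at the following picture.

\begin{proposition}
Let $N\ge5$, let $\chi>0$ be small, and let $\varepsilon>0$ in (\ref{choice}) be small depending on $\chi$. Then $\dot X=\cF(X)$ has a compact asymptotically stable set $\cA\ni X_0$, of diameter $O(\varepsilon)$, with these properties.
\begin{itemize}
\item The fixed points in $\cA$ form $n$ normally hyperbolic orbits $\cK_0=\{X_0\}$, $\cK_1,\dots,\cK_{n-1}$. On $\cK_j$, $j\geq1$, there are two distinct Hubble parameters, and the smaller has multiplicity $j$.
\item $\cK_1$ is normally stable. Every other $\cK_j$ has an unstable eigenvalue.
\item There is a continuous $O(n)$-invariant function on $\cA$ which strictly decreases along every non-constant trajectory.
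\end{itemize}
\end{proposition}

The proof used only $C^1$ closeness to (\ref{slow}), so it survives small changes of $\chi,\alpha,\mu$. Restoring the unit of time and the overall factor, we obtain an open set of couplings in (\ref{action}).

\section{Evolution of an inhomogeneous Universe}

Well-posedness of quadratic gravity is known in $3+1$ dimensions \cite{Noakes} and, for $a=-b/2$, in higher dimensions \cite{FHK}. We need general couplings and the synchronous gauge, so we derive a suitable system.

Let $\xi^A$ be coordinates on $\mathbb T^n$, and put $e_i=e_i^A\partial_A$. The connection coefficients $\Gamma_{i\mu\nu}=g(\nabla_{e_i}e_\mu,e_\nu)$ consist of $K$ and the purely spatial part $\gamma$. They satisfy
\begin{equation}
\dot e_i=-K_{ij}e_j,\qquad \dot\Gamma_{i\mu\nu}=-K_{ij}\Gamma_{j\mu\nu}+R_{\nu\mu0i}.
\label{frame}
\end{equation}
Initial data are smooth fields $(e,K,\dot K,\ddot K)$ on $\mathbb T^n$ which obey the constraints $\cE_{0\mu}=0$.

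Such data exist in abundance near any Bianchi I data with $K>0$. Keep $e$ and $K$ constant, and add to $\dot K$ an arbitrary small symmetric matrix function. The matrix $\pi=\ddot K+q\ddot\theta\,\mathbf 1$ determines $\ddot K$, since $E\ne0$. The constraints prescribe $e_k\pi_{ki}$, as a linear expression in the spatial derivatives of $\dot K$, and they prescribe $\tr(K\pi)$. We solve the first condition for each Fourier mode. We then satisfy the second by adding a multiple of the projector orthogonal to the wave vector, or of $\mathbf 1$ for the zero mode.

Define
$$
B_{\mu\nu}=R_{\mu\nu}+(2a+\tfrac12)Rg_{\mu\nu},\qquad
J_{\lambda\mu\nu}=\nabla_\lambda B_{\mu\nu}-\nabla_\mu B_{\lambda\nu}.
$$
The Ricci identity and the contracted Bianchi identity give
$$
g^{\mu\nu}J_{\lambda\mu\nu}=\tfrac12E\,\nabla_\lambda R,\qquad
\nabla^\lambda J_{\lambda\mu\nu}=\cE_{\mu\nu}+\dots,\qquad
\nabla_{[\rho}J_{\lambda\mu]\nu}=\dots,
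$$
where the dots are polynomials of degree at most two in the Riemann tensor. By the first relation, $\nabla_{[\lambda}R_{\mu]\nu}$ is linear in $J$. Hence so is the divergence of the Riemann tensor, while its curl vanishes.

Thus $J$ and the Riemann tensor are tensor-valued two-forms $\Omega$ whose curl and divergence are known algebraically. Their frame components obey Maxwell's equations
$$
\dot\Omega_{ij}=e_i\Omega_{0j}-e_j\Omega_{0i}+\dots,\qquad
\dot\Omega_{0j}=e_i\Omega_{ij}+\dots,
$$
with undifferentiated terms omitted.

Suppose for the moment that only the reduced equations hold, so that $\cE_{ij}=\rho\,\delta_{ij}/n$. The conservation law then gives
\begin{equation}
\dot\rho=e_i\cE_{0i}+\dots,\qquad \dot\cE_{0i}=\frac1ne_i\rho+\dots,
\label{sub}
\end{equation}
where the omitted terms are linear and homogeneous in $(\rho,\cE_{0i})$. Altogether, $U=(e,\Gamma,\mathrm{Riem},J,\rho/\sqrt n,\cE_{0i})$ satisfies
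\begin{equation}
\dot U=\mathsf S^ie_i^A\partial_AU+Q(U).
\label{sh}
\end{equation}
The matrices $\mathsf S^i$ are constant and symmetric, and $Q$ is a polynomial of degree at most two.

We use two standard facts about such symmetric hyperbolic systems. First, smooth data give a unique smooth solution. It continues as long as its $C^1$ norm is bounded, and on compact time intervals it depends continuously on the data in $H^k$ for $k>n/2+1$ \cite{Kato,Taylor}. Second, a smooth solution with analytic data is analytic as long as it exists \cite{AM,KY}.

We must check that the solution of (\ref{sh}) comes from a metric. Take first analytic data $(e,K,\dot K,\ddot K)$, not necessarily constrained. The reduced equations have total order four and can be solved for $\partial_t^4g_t$. The Cauchy--Kovalevskaya theorem therefore gives a metric near $t=0$, and its $U$ coincides with the solution of (\ref{sh}).

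The frame stays invertible by (\ref{frame}), so it defines a metric on the whole interval of existence. The relations which say that $U$ belongs to this metric, and that the reduced equations hold, are analytic identities. They hold near $t=0$, hence everywhere.

For smooth data we approximate by trigonometric polynomials and pass to the limit. Finally, if the constraints hold initially, (\ref{sub}) preserves them. So (\ref{sh}) solves the Cauchy problem for $\cE_{\mu\nu}=0$, and from now on $\rho=\cE_{0i}=0$.

\section{Inhomogeneous Universe at late times}

Let $X_*=(K_*,0,0)$ be a fixed point whose Hubble parameters satisfy
\begin{equation}
4\beta\equiv\min_{i\ne j,\ l}(H_i+H_j-H_l)>0 .
\label{beta}
\end{equation}
In particular $H_j\ge4\beta$. The condition holds for de Sitter points, and for uniaxial points it means $0<x<2y$. Let $U_*$ be the constant value of $U$ for this solution, with $e$ replaced by $0$. We do not assume that $X_*$ is stable.

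\begin{proposition}
There are $k$, $C$ and $\eta_0>0$, locally uniform in the couplings, with the following property. Let $\eta\le\eta_0$, and suppose that at $t=0$
$$
\|U-U_*\|_{H^k}\le\eta,\qquad |e|+|\gamma|\le\zeta\le\eta^4 .
$$
Then the solution can be continued for as long as $|X-X_*|\le\eta$ on all of $\mathbb T^n$. During this time
\begin{equation}
\dot X=\cF(X)+f,\qquad |f|\le C\zeta^{1/2}e^{-\beta t},
\label{forced}
\end{equation}
and the Riemann tensor differs from its Bianchi I expression in terms of $X$ by at most $C\zeta^{1/4}e^{-\beta t/4}$.
\end{proposition}

\emph{Proof.} For small $\eta$ the eigenvalues of $K$ satisfy (\ref{beta}) with minimum at least $3\beta$. So (\ref{frame}) gives $|e|\le C\zeta e^{-3\beta t}$.

Let $\tilde U$ be $U$ with the frame replaced by $\tilde e_i=e^{2\beta t}e_i$, and let $\Delta=\tilde U-U_*$. Then
$$
\dot\Delta=e^{-2\beta t}\,\mathsf S^i\tilde e_i^A\partial_A\Delta+\tilde Q(U_*+\Delta),
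$$
where $\tilde Q$ is again quadratic. Let $C_0$ be the operator norm of $\tilde Q'(U_*)$. It does not depend on $k$, so we can fix $k$ so large that $\vartheta=(n+4)/k$ satisfies $\vartheta\le\frac12$ and $\vartheta(C_0+1+\beta)\le\beta/4$. Below, $C$ may depend on $k$ but not on $\eta$, $\zeta$ or $t$.

We make the bootstrap assumptions
\begin{equation}
|\Delta|\le\eta^{1/2},\qquad
\|\partial^k\Delta\|_{L^2}\le\eta^{1/2}e^{(C_0+1)t},\qquad
|\gamma|\le\zeta^{1/2}e^{-\beta t},
\label{boot}
\end{equation}
which hold strictly at $t=0$. The interpolation inequality $\|u\|_{C^4}\le C\|u\|_{L^\infty}^{1-\vartheta}\|u\|_{H^k}^\vartheta$ yields
\begin{equation}
\|\Delta\|_{C^4}\le C\eta^{1/2}e^{\beta t/4},\qquad
\|e\|_{C^4}+\|\gamma\|_{C^4}\le C\zeta^{1/4}e^{-3\beta t/4}.
\label{low}
\end{equation}
Since $\dot K_{ij}=-R_{i0j0}-(K^2)_{ij}$, we also have $\|\dot K\|_{C^4}\le Ce^{\beta t/2}$. We now improve each bound in (\ref{boot}).

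\emph{Highest derivatives.} Apply $k$ spatial derivatives to the equation for $\Delta$, and use the symmetry of $\mathsf S^i$ and the Moser product and commutator inequalities \cite{Taylor}. This gives
$$
\frac d{dt}\|\partial^k\Delta\|_{L^2}\le
\bigl(C_0+C\|\Delta\|_{L^\infty}+Ce^{-2\beta t}\|\Delta\|_{C^1}\bigr)\|\partial^k\Delta\|_{L^2}.
$$
For small $\eta$ the bracket is at most $C_0+1$. Hence $\|\partial^k\Delta\|_{L^2}\le C\eta e^{(C_0+1)t}$.

\emph{Spatial connection.} The coefficients $\gamma$ are linearly equivalent to the coefficients in $[e_i,e_j]=c_{ijl}e_l$. By (\ref{frame}),
\begin{equation}
\dot c_{ijl}=-K_{im}c_{mjl}-K_{jm}c_{iml}+K_{lm}c_{ijm}+e_jK_{il}-e_iK_{jl}.
\label{c}
\end{equation}
The operator acting on $c_{ijl}$ is symmetric, with eigenvalues $-(H_i+H_j-H_l)\le-3\beta$, $i\ne j$. The source is at most $C\zeta e^{-11\beta t/4}$. Therefore $|\gamma|\le C\zeta e^{-2\beta t}$.

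\emph{Curvature and field equations.} Give weight one to $K$, to $\gamma$ and to each frame derivative $e_i$, and let each dot add one to the weight. Call the factors $\gamma$ and $e_i$ spatial. Eliminate time derivatives of $e$ and $\gamma$ by (\ref{frame}) and (\ref{c}). The components of $\mathrm{Riem}$, $J$ and $\cE$ become sums of monomials of weight at most $2$, $3$ and $4$. The monomials without spatial factors add up to the Bianchi I expressions.

The reduced equations are unchanged under $e_i\to-e_i$, so every other monomial in them has at least two spatial factors. Consequently, in each correction term of $\mathrm{Riem}$, $J$ or the reduced equations, the non-spatial factors have total weight at most two. They involve only $K$ and $\dot K$, and together they are bounded in $C^4$ by $Ce^{\beta t/2}$.

Each spatial factor contributes one factor $e$ or $\gamma$, possibly differentiated. By (\ref{low}) we obtain (\ref{forced}), and the bound $C\zeta^{1/4}e^{-\beta t/4}$ for the corrections to $\mathrm{Riem}$ and $J$. Since $|X-X_*|\le\eta$ and $\zeta^{1/4}\le\eta$, it follows that $|\Delta|\le C\eta$.

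For small $\eta$ all three bounds in (\ref{boot}) have been strictly improved, so they persist. The $C^1$ norm of $U$ is then finite on bounded time intervals, and the solution continues. \hfill$\Box$

\medskip
We note that a solution which exists for all $t\ge0$, and has $K\ge0$ at late times, is future causally geodesically complete. Indeed, the tangent $v$ of a causal geodesic with affine parameter $r$ obeys $dv^0/dr=-K_{ij}v^iv^j\le0$. So $t$ grows at most linearly in $r$, and the slices are compact.

We can now state the results. In both theorems, data are smooth and satisfy the constraints, and closeness is measured in $H^m(\mathbb T^n)$ for a sufficiently large $m$.

\begin{theorem}
Let $N\ge5$, and let a uniaxial fixed point satisfy (\ref{cond}) and $0<x<2y$. Let $\bar g$ be any Bianchi I solution which converges to its orbit, for example the exponential solution itself. Then all data sufficiently close to those of $\bar g$ give future causally geodesically complete solutions. In these solutions $K(t,\xi)$ converges, uniformly and exponentially, to a continuous matrix field with eigenvalues $(x,y,\dots,y)$. The square of the trace-free Ricci tensor converges uniformly to a positive constant.
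\end{theorem}

\emph{Proof.} Near a point $X_*$ of the orbit choose coordinates $(u,z)$ centred at $X_*$, in which the orbit is $z=0$ and $u=0$ is the stable subspace. By Proposition 1, equation (\ref{forced}) takes the form
$$
\dot z=Lz+O\bigl((|u|+|z|)|z|\bigr)+O(|f|),\qquad \dot u=O(|z|)+O(|f|),
$$
where all eigenvalues of $L$ have negative real parts. Let $\delta=\sup|X(0)-X_*|+\zeta^{1/2}$ be small. A quadratic Lyapunov function for $L$ gives $|z|\le C\delta e^{-\beta't}$ for some $\beta'>0$. Integrating $\dot u$, we see that $|X-X_*|\le C\delta$ and that $X$ converges exponentially to a point of the orbit.

The case $f=0$ shows that $\bar g$ converges to a single point, which we take as $X_*$. For $\bar g$ we have $\gamma=0$ and $e\to0$, so $U\to U_*$. By continuous dependence, nearby solutions exist up to a late time $t_0$, and there they satisfy the hypotheses of Proposition 3 with $C\delta<\eta/2$. Restart the clock at $t_0$. The estimate above shows that $|X-X_*|$ never reaches $\eta$, so the solution is global and converges as stated. The limiting Ricci tensor has the distinct eigenvalues $\theta x$ and $\theta y$, which gives the last assertion. \hfill$\Box$

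\begin{theorem}
For every $N\ge5$ there is a non-empty open set of couplings in (\ref{action}) with a de Sitter solution, in flat slicing on $\mathbb T^n$, which has the following properties.
\begin{enumerate}
\item It is asymptotically stable among flat FRW metrics and unstable among Bianchi I metrics.
\item All sufficiently close data, with no symmetry, give future causally geodesically complete solutions whose curvature is bounded in the frame $e_\mu$. For every $\xi\in\mathbb T^n$, $X(t,\xi)$ converges to one of the $N-1$ orbits $\cK_0,\dots,\cK_{n-1}$ of Proposition 2.
\item Almost every nearby Bianchi I solution converges to the uniaxial orbit $\cK_1$, and Theorem 1 applies to each of them. Hence the data which converge uniformly to anisotropic inflation contain an open set whose closure contains the de Sitter data.
\end{enumerate}
\end{theorem}

\emph{Proof.} Fix $\chi$ as in Proposition 2. Apply Proposition 3 with $X_*=X_0$, choosing $k$ and $\eta$ so that they serve for all small $\alpha,\mu$. Then take $\varepsilon$ so small that $\cA$ lies within $\eta/4$ of $X_0$. Part 1 follows from (\ref{dS}) and (\ref{choice}).

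For part 2, let $\mathcal O$ be a compact neighbourhood of $\cA$ which lies in its basin of attraction and within $\eta/2$ of $X_0$. A compact asymptotically stable set has a smooth strict Lyapunov function on its basin \cite{Wilson}. Consequently, solutions of (\ref{forced}) which start close enough to $\cA$ remain in $\mathcal O$ when $\zeta$ is small enough. As in Theorem 1, data close to de Sitter meet these requirements at a late time $t_0$, for all $\xi$ at once. So $|X-X_0|$ never reaches $\eta$. By Proposition 3 the solution is global and has bounded curvature, and it is complete because $K>0$.

Now fix $\xi$. The curve $X(t,\xi)$ is bounded and solves (\ref{forced}) with $f\to0$. Its limit set is therefore compact, connected, invariant and internally chain transitive for the flow of $\cF$ \cite[Theorem 5.7]{Benaim}. Being an invariant subset of $\mathcal O$, it lies in $\cA$. If a flow has a strict Lyapunov function with finitely many values at its fixed points, then every internally chain transitive set consists of fixed points \cite[Proposition 6.4]{Benaim}. By Proposition 2 and connectedness, the limit set lies in a single $\cK_j$.

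For part 3, restrict the Bianchi I flow to the smooth hypersurface $\rho=0$. The direction transverse to it is stable by (\ref{ode}), so each $\cK_j$ with $j\ne1$ keeps an unstable direction. Points whose trajectories stay near such a normally hyperbolic orbit lie on its local stable manifold, which has positive codimension \cite{HPS}. The set of points converging to $\cK_j$ is covered by countably many preimages of this manifold, so it has measure zero in the hypersurface. By part 2, all other nearby points converge to $\cK_1$. This orbit satisfies (\ref{cond}) by Propositions 1 and 2, and it has $0<x<2y$ because $\varepsilon$ is small. \hfill$\Box$

\section{Conclusions}

In five or more dimensions, the shear instability of de Sitter space need not lead to a singularity. For the couplings of Theorem 2 it saturates at small amplitude, even for inhomogeneous perturbations. Isotropy is then broken spontaneously, and the stable final state has one direction expanding more slowly than all the others. The cubic term in $V_0$ which selects this state comes from the Gauss--Bonnet term, and it is absent in $3+1$ dimensions.

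In this regime $\kappa\approx-\chi$. After dividing the action by $\kappa$, the Einstein term has its usual sign, the cosmological constant is positive and $E$ is negative. Since $\kappa^{-1}d\rho_0/dH<0$, the solution lies on the singular branch of \cite{TT}, in a zone where it is stable against FRW perturbations. The quadratic terms are not small corrections there, and all our statements are classical.

Some questions remain open. We have not treated equality in (\ref{cond}), nor the case $x\ge2y$, where (\ref{c}) no longer damps the spatial connection. For general inhomogeneous data in Theorem 2 the limit may depend on $\xi$. The analogy with liquid crystals suggests that the unstable orbits then appear as the cores of defects, but we have not proved this.

\end{document}
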